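\documentclass[11pt]{article}
\usepackage[a4paper,margin=1.05in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\ex}{ex}

\title{A short elementary proof of the Liu--Wu theorem\\ on counting even cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Liu and Wu proved that, for fixed $k>\ell\ge2$, the maximum number of
$2\ell$-cycles in an $n$-vertex graph with no $2k$-cycle is
$\bigl(\frac{(k-1)(k-2)\cdots(k-\ell)}{2\ell}+o(1)\bigr)n^\ell$.
We give a short proof by direct counting. It treats all $\ell\ge2$ at once
and uses no earlier theorem of extremal graph theory.
\end{abstract}

\section{Introduction}

Let $\ex(n,H,F)$ be the maximum number of copies of $H$ in an $n$-vertex
simple graph with no subgraph isomorphic to $F$. Write
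$(a)_\ell=a(a-1)\cdots(a-\ell+1)$.

\begin{theorem}[Liu and Wu \cite{LW}]\label{thm:main}
For all fixed integers $k>\ell\ge2$,
\[
\ex(n,C_{2\ell},C_{2k})=\left(\frac{(k-1)_\ell}{2\ell}+o(1)\right)n^\ell .
\]
\end{theorem}

\paragraph{Previous work.}
The order of magnitude $n^\ell$ was found by Gerbner, Gy\H{o}ri, Methuku and
Vizer \cite{GGMV} and, independently, by Gishboliner and Shapira \cite{GS}.
The paper \cite{GGMV} also contains the lower bound in
Theorem~\ref{thm:main} and the case $\ell=2$. For large $n$, the exact value
was found for $(\ell,k)=(2,3)$ by Gy\H{o}ri et al.\ \cite{G+} and for
$(\ell,k)=(3,4)$ by Chen and Deng \cite{CD}. Building on \cite{LW}, Han and
Chen \cite{HC} determined the exact value and the extremal graph for all
$k>\ell\ge2$ and large $n$.

We know of two proofs of Theorem~\ref{thm:main}: the original, which quotes
the case $\ell=2$ from \cite{GGMV}, and a streamlined version in
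\cite[Section~3]{HC}, which quotes the main estimates of \cite{LW}. Both rest
on the Bondy--Simonovits and Erd\H{o}s--Gallai theorems. These give a tail
bound for codegrees, and a dyadic decomposition turns it into a second moment
bound. A trace inequality, or a cyclic Cauchy--Schwarz inequality, then shows
that all but $o(n^\ell)$ cycles have every second vertex in a set of
polylogarithmic size. After a further cleaning step, the cycles are counted
by means of cliques in an auxiliary graph on that set.

\paragraph{What is new.}
Our contribution is a proof that needs neither of those two theorems, nor the
tail bound, the dyadic decomposition, the trace inequality or the passage to
a small set. They are replaced by a different classification of vertex pairs
and one longest-path argument (Lemma~\ref{lem:order}). We obtain the following
explicit statement, valid for every $n$.

\begin{theorem}\label{thm:explicit}
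Let $k>\ell\ge2$, and let $G$ be a $C_{2k}$-free graph with $n$ vertices and
$m$ edges. Then $m\le\sqrt{k}\,n^{3/2}$, and the number of $2\ell$-cycles in
$G$ is at most
\[
\frac{(k-1)_\ell}{2\ell}\,n^\ell+16^k(4k)^\ell\,m\,n^{\ell-2}.
\]
\end{theorem}

The last term is $O(n^{\ell-1/2})$, so this gives the upper bound in
Theorem~\ref{thm:main}. For the lower bound, $K_{k-1,n-k+1}$ has no
$2k$-cycle, since such a cycle needs $k$ vertices in each part, and it has
$(k-1)_\ell(n-k+1)_\ell/(2\ell)$ cycles of length $2\ell$. We have not tried to
optimize the error term, for which the exact result of \cite{HC} is stronger
when $n$ is large.

Some of our steps have predecessors. The insertion of vertices in
Lemma~\ref{lem:good} adapts \cite[Lemma~2.4]{LW}, and the use of two
consecutive pairs of different types in the final count comes from
\cite[Lemma~3.1]{LW}. A bound like Lemma~\ref{lem:count}(b), with a better
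constant, appears in \cite[Section~3]{GGMV}. Everything we use is proved below.

\section{Proof of Theorem \ref{thm:explicit}}

For $S\subseteq V(G)$, let $N(S)$ be the set of vertices adjacent to
\emph{every} vertex of $S$. We write $N(u)$ and $N(u,v)$ for $N(\{u\})$ and
$N(\{u,v\})$. Call a pair $\{u,v\}$ of distinct vertices \emph{good} if its
common neighbours themselves have at least $2k$ common neighbours, that is, if
\[
|N(N(u,v))|\ge 2k,
\]
and \emph{bad} otherwise. For example, in $K_{k-1,n-k+1}$ with $n$ large, the
pairs in the large part are good and those in the small part are bad. Since
$K_{k,k}$ contains $C_{2k}$,
\begin{equation}\label{eq:good}
|N(u,v)|<k\quad\text{for every good pair }\{u,v\}.
\end{equation}

The first lemma will give the main term.

\begin{lemma}\label{lem:good}
Let $w_1,\dots,w_\ell$ be distinct vertices such that every pair
$\{w_i,w_{i+1}\}$ is good, where $w_{\ell+1}=w_1$. Then there are at most
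$(k-1)_\ell$ tuples $(v_1,\dots,v_\ell)$ for which
$w_1v_1w_2v_2\cdots w_\ell v_\ell$ is a $2\ell$-cycle.
\end{lemma}

\begin{proof}
Let $U$ be the set of vertices occurring in these tuples. It suffices to show
that $|U|<k$. Suppose not, and fix one such tuple $(v_1,\dots,v_\ell)$. The set
$U$ contains no $w_i$ and is covered by the sets $S_i=N(w_i,w_{i+1})$. So there
are disjoint sets $T_1,\dots,T_\ell$ of total size $k$ with
$v_i\in T_i\subseteq S_i\cap U$. Form the cyclic sequence
\[
w_1,\ T_1,\ w_2,\ T_2,\ \dots,\ w_\ell,\ T_\ell
\]
of $k+\ell$ distinct vertices, listing each $T_i$ in any order. There are
$k-\ell$ places where two vertices of the same $T_i$ are consecutive. At each
of them in turn, insert an unused vertex of $N(S_i)$. This is possible because
$|N(S_i)|\ge2k$ and fewer than $2k$ vertices have been used. The result is a
cycle of length $(k+\ell)+(k-\ell)=2k$, a contradiction.
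\end{proof}

To control the error term, we order each neighbourhood.

\begin{lemma}\label{lem:order}
For every vertex $x$ there are a linear order $<_x$ on $N(x)$ and sets $X_u$,
for $u\in N(x)$, each of at most $2k-2$ vertices, such that
\[
N(u,v)\subseteq X_u\quad\text{whenever $u<_x v$ and $v\notin X_u$.}
\]
\end{lemma}

\begin{proof}
We list the vertices of $N(x)$ one at a time, from first to last. Let
$A\ne\emptyset$ be the set of those not yet listed. Take a longest path in $G$
of the form
\[
x\,u_1\,y_1\,u_2\cdots y_{t-1}\,u_t\qquad\text{with $t\ge1$ and }
u_1,\dots,u_t\in A.
\]
Then $t<k$, since otherwise the edge $u_kx$ closes a $2k$-cycle. List $u=u_t$
next, and let $X_u$ be the set of the $2t$ vertices of the path. Every later
vertex $v$ lies in $A$. If $v\notin X_u$ and $y\in N(u,v)\setminus X_u$, then
appending $y$ and $v$ gives a longer path of the same form, which is
impossible.
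\end{proof}

Fix these orders, and put $D=k4^k$.

\begin{lemma}\label{lem:count}
Let $x$ be a vertex.
\begin{itemize}
\item[\textup{(a)}] Each $u\in N(x)$ forms a bad pair with at most $D$
vertices $v$ such that $u<_x v$.
\item[\textup{(b)}] At most $4kn$ walks of length two start at $x$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $v$ be such a vertex outside $X_u$, and let $S=N(u,v)$. Then
$v\in N(S)$, where $S\subseteq X_u$ and $|N(S)|<2k$. As $X_u$ has at most
$4^{k-1}$ subsets, the total number of vertices $v$ is at most
$|X_u|+2k\cdot4^{k-1}\le D$.

(b) Consider a walk $xuy$. Either $u$ is among the last $2k$ vertices of
$N(x)\cap N(y)$ in the order $<_x$, or some later $v\in N(x)\cap N(y)$ lies
outside $X_u$, in which case $y\in N(u,v)\subseteq X_u$. There are at most $2k$
walks of the first kind for each $y$, and at most $2k$ of the second kind for
each $u$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:explicit}]
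The number of walks of length two in $G$ is $\sum_u|N(u)|^2\ge(2m)^2/n$. By
Lemma~\ref{lem:count}(b) it is at most $4kn^2$, so $m\le\sqrt k\,n^{3/2}$.

A cycle $x_1x_2\cdots x_{2\ell}$, with indices modulo $2\ell$, has two
\emph{sides}: its odd-indexed vertices and its even-indexed vertices. Call a
side \emph{good} if all the pairs $\{x_i,x_{i+2}\}$ in it are good. A cycle
with a good side can be written in $2\ell$ ways as
$w_1v_1\cdots w_\ell v_\ell$ with the $w_i$ on that side. By
Lemma~\ref{lem:good}, there are at most $(k-1)_\ell\,n^\ell/(2\ell)$ such
cycles.

Every cycle with no good side can be labelled so that $\{x_1,x_3\}$ is bad and
one of the following holds:
\begin{itemize}
\item[(i)] $\{x_3,x_5\}$ is good;
\item[(ii)] $\{x_2,x_4\}$ is bad and $x_2<_{x_3}x_4$.
\end{itemize}
Indeed, if some pair $\{x_i,x_{i+2}\}$ is good, then, since its side is not
good, somewhere along that side a bad pair is followed by a good one. This
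gives (i). Otherwise all pairs $\{x_i,x_{i+2}\}$ are bad, and we get (ii) by
taking any vertex as $x_3$ and choosing the direction of the cycle so that
$x_2<_{x_3}x_4$.

We count these labelled cycles in three steps.
\begin{enumerate}
\item The path $x_1x_2x_3$ can be chosen in at most $4Dm$ ways. There are $2m$
choices for $x_2$ together with the earlier of $x_1,x_3$ in the order
$<_{x_2}$, at most $D$ choices for the later one by Lemma~\ref{lem:count}(a),
and two ways to decide which is $x_1$.
\item The path from $x_1$ backwards around the cycle to $x_5$ has length
$2(\ell-2)$. By Lemma~\ref{lem:count}(b) it can be chosen in at most
$(4kn)^{\ell-2}$ ways. (If $\ell=2$, then $x_5=x_1$ and there is nothing to
choose.)
\item Only $x_4$ remains. It has fewer than $k$ choices in case (i),
by~\eqref{eq:good}, and at most $D$ choices in case (ii), by
Lemma~\ref{lem:count}(a). This makes at most $2D$ in all.
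\end{enumerate}
Hence the number of cycles with no good side is at most
\[
8D^2m\,(4kn)^{\ell-2}\le16^k(4k)^\ell\,m\,n^{\ell-2}.\qedhere
\]
\end{proof}

\end{document}
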